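\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quoted}{Proposition}
\renewcommand{\thequoted}{\Alph{quoted}}
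\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{}[subsection]
\numberwithin{equation}{section}

\title{Meixner laws on matrices without rotation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Anshelevich's regression problem
$\E((\mX-\mY)^2|\mS)=A\mS^2+B\mS+C\mI$, where $\mS=\mX+\mY$, for i.i.d.\ Hermitian matrices of any size, with no invariance assumption. For $A\le0$ we find all solutions. For $A>0$ we show that two-sided solutions are sums of independent anticommuting Clifford vectors, and we find all infinitely divisible solutions that are bounded below. The latter include a new family built from a hard-core gas of projections. We also find all laws on positive definite matrices for which $\mS$ and $\mS^{-1}\mX^2\mS^{-1}$ are independent, which settles a question of Bo\.zejko and Bryc.
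\end{abstract}

\maketitle

\section{Introduction}

Let $X,Y$ be i.i.d.\ real random variables with finite variance, and let $S=X+Y$. Laha and Lukacs \cite{LL} proved that $\E((X-Y)^2|S)$ is a polynomial of degree at most two in $S$ exactly when, up to an affine map, $X$ has one of the six Meixner laws: binomial, Poisson, Gaussian, negative binomial, gamma or hyperbolic. Anshelevich asked what becomes of this theorem for random matrices, see \cite[Section 1]{BL}. One reason to ask is that the same regression characterizes the free Meixner laws \cite{BB}, so that its matrix solutions are candidates for models of these laws.

Let $\HH=\HH_{n,\beta}$ be the space of $n\times n$ Hermitian matrices with real, complex or quaternionic entries ($\beta=1,2,4$), with inner product $\ip xy=\Re\tr(xy)$.

\begin{definition}
A non-constant square-integrable random element $\mX$ of $\HH$ is a \emph{Meixner matrix} with parameters $A,B,C\in\RR$ if
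\begin{equation}\label{reg}
\E\big((\mX-\mY)^2\big|\mS\big)=A\mS^2+B\mS+C\mI,
\end{equation}
where $\mY$ is an independent copy of $\mX$ and $\mS=\mX+\mY$.
\end{definition}

Bryc and Letac \cite{BL} made the problem tractable by assuming that the law of $\mX$ is rotation invariant and that its Laplace transform is finite on an open set. They constructed examples for all $n$ and worked out the classification for $n=2$. We drop both assumptions and allow any $n$. The solutions then depend on arbitrary measures rather than on finitely many constants. Our results are as follows.

\begin{enumerate}
\item For $A\le 0$ the problem is solved completely. Up to an affine map, $\mX$ is Gaussian, or it is the sum of a fixed or a Poisson number of i.i.d.\ random projections with an arbitrary law (Theorem \ref{T1}).
\item Call $\mX$ \emph{two-sided} if no non-constant variable $\ip\theta\mX$ is bounded above. For $n=1$ and $A>0$ this singles out the hyperbolic laws. We show that a two-sided Meixner matrix with $A>0$ splits into independent anticommuting parts, each of which lives in a space of Clifford generators (Theorem \ref{T2}).
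\item For $A>0$ we find all infinitely divisible Meixner matrices that are bounded below. For $n=1$ these are the negative binomial and gamma laws. In general the gamma matrices are commutative, while the negative binomial matrices form a large new family indexed by measures on projections (Theorem \ref{T3}).
\item For i.i.d.\ positive definite matrices, $\mS$ and $\mS^{-1}\mX^2\mS^{-1}$ are independent exactly when a fixed congruence makes $\mX$ diagonal, with independent scalar blocks that are gamma distributed or constant (Theorem \ref{T4}). No moments are assumed. This question of Bo\.zejko and Bryc \cite[Remark 5.8]{BB} was answered in \cite{BL} for invariant square-integrable $2\times2$ matrices.
\end{enumerate}

We do not obtain a complete list for $A>0$. Such a list would settle an open conjecture of Scott and Sokal already for diagonal matrices; Section \ref{S:open} says what remains.

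Much of the information in \eqref{reg} is carried by its trace, which is a single scalar condition on a random vector in a Euclidean space:
\begin{equation}\label{vreg}
\E\big(|X-Y|^2\big|S\big)=A|S|^2+\ip bS+c .
\end{equation}
This gives an elliptic equation for the Laplace transform, and we use potential theory where \cite{BL} uses invariance. For example, \eqref{vreg} with $A<0$ characterizes sums of i.i.d.\ steps on a sphere (Theorem \ref{T1v}).

Apart from \cite{BL}, the closest earlier work concerns diagonal matrices. There \eqref{reg} leads to the diagonal exponential families of \cite{BBELLR}, and the infinitely divisible negative multinomial and multivariate gamma laws were determined by Bernardoff \cite{B03,B06}. Lenczewski \cite{Le} gives matrix models for the free Meixner laws that are not based on regression.

Section \ref{S:Laplace} turns the regression into differential equations, and Section \ref{S:ex} constructs the solutions. Sections \ref{S:neg} and \ref{S:pos} prove the converse statements. Section \ref{S:add} treats the independence problem and shows that the matrices in (2) and (3) are never asymptotically free.

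\section{Laplace transforms}\label{S:Laplace}

For a random vector $X$ in a Euclidean space $E$ we write
$$L(\theta)=\E e^{\ip\theta X},\qquad \Theta=\{\theta:L(\theta)<\infty\},\qquad k=\log L .$$
A dot denotes the complex bilinear extension of the inner product. For $A\ne0$ we put
$$p=\frac{1-A}{2A}.$$
We first show that exponential moments need not be assumed.

\begin{proposition}\label{P:Lap}
If $X$ is non-constant, square-integrable and satisfies \eqref{vreg}, then $A\neq1$, the set $\Theta$ is open, $k$ tends to $\infty$ at every boundary point of $\Theta$, and on $\Theta$
\begin{equation}\label{vk}
2(1-A)\Delta k=4A|k'|^2+2\ip b{k'}+c .
\end{equation}
Conversely, \eqref{vk} in a neighborhood of $0$ implies \eqref{vreg}.
\end{proposition}

\begin{proof}
Near $0$, the logarithm $\psi$ of the characteristic function is of class $C^2$. Multiplying \eqref{vreg} by $e^{i\ip\xi S}$ and taking expectations gives
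\begin{equation}\label{psi}
-2(1-A)\Delta\psi=-4A\,\psi'\cdot\psi'-2i\,b\cdot\psi'+c .
\end{equation}
Suppose $A=1$. After a translation, $b=0$. Let $m$ and $\Sigma$ be the mean and the covariance of $X$. Write $\psi'=im+w$, so that $w=-\Sigma\xi+o(|\xi|)$ and $2i\,m\cdot w+w\cdot w=0$. The first order terms give $\Sigma m=0$. Hence $\ip mX$ is constant and $m\cdot w=0$ identically. Now $w\cdot w=0$ gives $\Sigma=0$, a contradiction.

Let $g=\psi$ if $A=0$, and $g=e^{-\psi/p}$ otherwise. Then \eqref{psi} becomes a linear equation for $g$, with constant coefficients and principal part $\Delta$. So $g$ is real analytic near $0$. The same is then true of the characteristic function, and therefore $0$ is interior to $\Theta$.

Now let $\theta\in\Theta$. For $0\le t\le1$, let $\mu_t$ be the law of $X$ tilted by $e^{t\ip\theta x}$. Tilting does not change the conditional law of $(X,Y)$ given $S$, and $t\theta$ is interior to $\Theta$ for $t<1$. So for $t<1$ the corresponding functions $g_t$ solve the same linear equation. As $t\to1$, $\mu_t\to\mu_1$ in total variation, so $g_t\to g_1$ uniformly near $0$. Thus $g_1$ is a weak solution. It is therefore analytic, and $\theta$ is interior to $\Theta$. The boundary behavior of $k$ follows from Fatou's lemma.

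Finally, \eqref{vk} says that the two sides of \eqref{vreg} have the same expectation against $e^{\ip\theta S}$. The equivalence follows from the uniqueness of Laplace transforms.
\end{proof}

For $x,y\in\HH$ let $x\circ y=(xy+yx)/2$. Given an orthonormal basis $(\varepsilon_a)$ of $\HH$, put
$$\partial^2f=\sum_{a,b}(\partial_a\partial_bf)\,\varepsilon_a\circ\varepsilon_b ,$$
so that $\partial^2e^{\ip\theta x}=x^2e^{\ip\theta x}$ and $\tr\partial^2f=\Delta f$. In \cite{BL} this is written $\Psi(f'')(\mI)$. By Proposition \ref{P:Lap} and the argument at the end of its proof, \eqref{reg} is equivalent to the equation of \cite[Section 2]{BL},
\begin{equation}\label{mk}
2(1-A)\partial^2k=4A(k')^2+2Bk'+C\mI .
\end{equation}

The maps $\mX\mapsto u\mI+v\mX$ with $v\ne0$ preserve the class of Meixner matrices and the value of $A$. If $A\ne0$, adding $\frac{B}{4A}\mI$ makes $B=0$, and \eqref{mk} takes the form
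\begin{equation}\label{normal}
p\,\partial^2k=(k')^2+\la\mI,\qquad \la=\frac{C}{4A}.
\end{equation}
As observed in \cite{BL}, the substitution $f=e^{-k/p}$ makes this linear:
\begin{equation}\label{linear}
\partial^2f=-\la p^{-2}f\,\mI .
\end{equation}
In the same way \eqref{vk} reduces to
\begin{equation}\label{vnormal}
p\,\Delta k=|k'|^2+\la,\qquad\text{that is,}\qquad \Delta f=-\la p^{-2}f .
\end{equation}

\section{Examples of Meixner matrices}\label{S:ex}

Projections are always orthogonal projections, and $\calP$ is the set of non-zero projections in $\HH$. If $g$ is the Laplace transform of a finite signed measure on $\calP\cup\{0\}$, then $\partial^2g=g'$. Consequently $k=-p\log g+\mathrm{const}$ satisfies
\begin{equation}\label{proj}
\partial^2k=k'+(k')^2/p .
\end{equation}
This is \eqref{mk} with $A=1/(2p+1)$, $B=2p/(2p+1)$ and $C=0$.

\subsection{Binomial, Poisson and Gaussian matrices}
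The constructions of \cite{BL} do not need invariance. Let $\mP_1,\mP_2,\dots$ be i.i.d.\ random projections with Laplace transform $g$. For a fixed integer $N$, the sum $\mP_1+\dots+\mP_N$ satisfies \eqref{proj} with $p=-N$. If $N$ is an independent Poisson variable, then $k$ is a multiple of $g-1$, and \eqref{mk} holds with $A=C=0$, $B=1$. A Gaussian matrix with $\E(\mX-\E\mX)^2=\frac C2\mI$ satisfies \eqref{mk} with $A=B=0$.

\subsection{Negative binomial matrices}
For a finite measure $\rho$ on $\calP$ put
\begin{equation}\label{Z}
Z_\rho(\theta)=1+\sum_{m=1}^n\frac{(-1)^m}{m!}\int_{\perp}e^{\ip\theta{P_1+\dots+P_m}}\rho(dP_1)\cdots\rho(dP_m),
\end{equation}
where the integral is over pairwise orthogonal $m$-tuples. This is the partition function, at negative activity, of a gas in which non-orthogonal projections exclude each other. We call a positive measure $\rho$ \emph{admissible} if $Z_\rho(t\mI)>0$ for all $t\le0$. This is a condition on one polynomial of degree at most $n$ in $e^t$.

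\begin{definition}
For $p>0$ and admissible $\rho\neq0$, the negative binomial law $\mathrm{NB}(p,\rho)$ is the law with Laplace transform $(Z_\rho(0)/Z_\rho(\theta))^{p}$.
\end{definition}

\begin{proposition}\label{P:NB}
The law $\mathrm{NB}(p,\rho)$ exists. It is infinitely divisible, is carried by positive semidefinite matrices, and satisfies \eqref{proj}.
\end{proposition}

\begin{proof}
Let $\calS_j$ be the compact set of sums of projections with total trace $j$. We work in the convolution algebra of formal series $\sum_{j\ge0}m_j$, where $m_j$ is a finite signed measure on $\calS_j$. The function $D(x)=\tr x^2-\tr x$ satisfies
\begin{equation}\label{D}
D(x_1+\dots+x_m)=\sum_iD(x_i)+\sum_{i\ne j}\ip{x_i}{x_j}.
\end{equation}
So $D\ge0$ on each $\calS_j$, and $D$ vanishes there exactly on projections. Moreover, a sum of elements of the sets $\calS_j$ is a projection exactly when the summands are pairwise orthogonal projections.

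Let $\phi_\rho$ be the signed measure on $\calP\cup\{0\}$ with Laplace transform $Z_\rho$. Induction on the trace shows that $\phi_\rho$ determines $\rho$, even if $\rho$ is signed. For a series $\La$ without constant term, \eqref{D} gives
\begin{align}
e^{-\La}\big|_{\calP\cup\{0\}}&=\phi_{\La|_\calP},\label{restr}\\
D\,e^{-\La}&=(\Gamma(\La)-D\La)*e^{-\La},\label{Dexp}
\end{align}
where $\Gamma(\La)$ is the image of $\ip xy\La(dx)\La(dy)$ under addition.

Take $\La=-\log\phi_\rho=\sum_{j\ge1}\La_j$. By \eqref{restr}, $\La|_\calP=\rho$ is positive. Since $D\phi_\rho=0$, \eqref{Dexp} gives
\begin{equation}\label{rec}
D\La=\Gamma(\La).
\end{equation}
The part of $\Gamma(\La)$ of trace $j$ involves only $\La_1,\dots,\La_{j-1}$, with the non-negative weight $\ip xy$. Also $D>0$ on $\calS_j\setminus\calP$. By induction, every $\La_j$ is positive.

The power series $\sum_j\La_j(\HH)z^j$ equals $-\log Z_\rho((\log z)\mI)$. It has non-negative coefficients and no singularity on $[0,1]$, so by Pringsheim's theorem its radius of convergence exceeds $1$. Thus $\La$ is a finite measure with exponential moments, and $Z_\rho(\theta)=\exp(-\int e^{\ip\theta x}\La(dx))$. The required law is the compound Poisson law with L\'evy measure $p\La$.
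\end{proof}

\begin{remark}
The positivity of $-\log Z$ for a hard-core gas is classical, see \cite{CF,SS05}, and \eqref{rec} is modeled on Peterson's recursion for root multiplicities \cite[Chapter 11]{Kac}. If orthogonal pairs have $\rho\otimes\rho$ measure zero, then only $m=1$ contributes to \eqref{Z}, and we get a negative binomial number of i.i.d.\ projections, as in \cite{BL}. For a different example, take a graph on $\{1,\dots,n\}$ and let $\rho$ charge, for each edge, the projection onto the difference of the two coordinate vectors. Then $Z_\rho$ is the matching polynomial, and the Meixner matrix is a graph Laplacian with dependent random weights.
\end{remark}

Suppose that $\rho$ is carried by projections $P\le\Pi$, for a fixed projection $\Pi$, and let $\mW$ have law $\mathrm{NB}(p,\rho)$. Then $(2\Pi-\mI)\circ\mW=\mW$. So \eqref{proj} shows that for $\kappa>0$
\begin{equation}\label{NBform}
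\mX=\kappa\big(\mW+p\Pi-\tfrac p2\mI\big)
\end{equation}
satisfies \eqref{normal} with $\la=-\kappa^2p^2/4$.

\subsection{Gamma matrices}
Let $e_1,\dots,e_r$ be non-zero positive semidefinite matrices with $e_ie_j=0$ for $i\ne j$. Let $(\xi_1,\dots,\xi_r)$ be a non-negative random vector with Laplace transform $Q^{-p}$, where the polynomial $Q$ is affine in each variable. Then
\begin{equation}\label{Gform}
\mX=\xi_1e_1+\dots+\xi_re_r
\end{equation}
satisfies \eqref{linear} with $\la=0$, because $\partial^2f=\sum_i(\partial_i^2Q)\,e_i^2=0$. For the infinite divisibility of such vectors, see \cite{B06}.

\subsection{Clifford sums}
\begin{definition}\label{D:Cl}
Let $x_0\in\HH$, and let $E_1,\dots,E_m$ be non-zero subspaces of $\HH$ such that:
\begin{enumerate}
\item elements of different $E_j$ anticommute with each other, and all of them anticommute with $x_0$;
\item there are matrices $R_j$ with $x^2=|x|^2R_j$ for all $x\in E_j$.
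\end{enumerate}
Let $\mX_j\in E_j$ be independent random vectors which satisfy \eqref{vnormal}, with a common $p$ and with constants $\la_j$ such that $\sum_j\la_jR_j=x_0^2+\la\mI$. We call $\mX=x_0+\mX_1+\dots+\mX_m$ a \emph{Clifford sum}.
\end{definition}

For a Clifford sum, $(k')^2=x_0^2+\sum_j|k_j'|^2R_j$ and $\partial^2k=\sum_j(\Delta k_j)R_j$, so \eqref{normal} holds. One may take for $\mX_j$ a scalar hyperbolic variable times a fixed matrix. One may also take a vector whose Laplace transform is a negative power of a radial Bessel function. The exceptional hyperbolic ensemble of \cite{BL} is of this kind, with $m=1$ and $E_1$ the traceless $2\times2$ matrices.

\section{Meixner matrices with $A\le0$}\label{S:neg}

\begin{theorem}\label{T1}
Every Meixner matrix has $A<1$. Those with $A\le0$ are exactly the non-constant matrices of the following kinds, where $\mP_1,\mP_2,\dots$ are i.i.d.\ random projections.
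\begin{enumerate}
\item If $A<0$, then $A=-1/(2N-1)$ for a positive integer $N$, and $\mX\sim u\mI+v(\mP_1+\dots+\mP_N)$ with $u,v\in\RR$.
\item If $A=0$ and $B\ne0$, then $\mX\sim-\frac{C}{2B}\mI+B(\mP_1+\dots+\mP_N)$ with an independent Poisson variable $N$.
\item If $A=B=0$, then $\mX$ is Gaussian and $\E(\mX-\E\mX)^2=\frac C2\mI$.
\end{enumerate}
\end{theorem}

We deduce this from a statement about vectors.

\begin{theorem}\label{T1v}
Let $X$ be a non-constant square-integrable vector which satisfies \eqref{vreg}. Then $A<1$.
\begin{enumerate}
\item If $A<0$, then $N=-p$ is a positive integer, and $X$ is distributed as the sum of $N$ i.i.d.\ vectors that lie on a sphere.
\item If $A=0$, then $X$ is infinitely divisible, and its L\'evy measure is carried by $\{x:|x|^2=\ip bx\}$.
\end{enumerate}
\end{theorem}

We use the following known representation, see \cite{CL}. For $r=0$ it is Liouville's theorem.

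\begin{quoted}\label{Q:Martin}
Every non-negative solution of $\Delta f=r^2f$ on $\RR^d$ is the Laplace transform of a finite positive measure on $\{x:|x|=r\}$.
\end{quoted}

\subsection{The J\o rgensen set of a law on a sphere}
The main step is to prove that $N$ is an integer.

\begin{proposition}\label{P:Jor}
Let $\nu$ be a probability measure on a sphere in $\RR^d$ which is not a point mass, and let $f$ be its Laplace transform. If $N>0$ and $f^N$ is the Laplace transform of a probability measure, then $N$ is an integer.
\end{proposition}

\begin{proof}
We may take the sphere to be $|x|=r$. Then $f$ is entire, $\Delta f=r^2f$, and $|f(z)|\le e^{r|z|}$. The Laplace transform $L=f^N$ is entire too, and $fL'=NLf'$ on $\CC^d$. Near a regular point of the zero set $V$ of $f$ we can write $f=\phi^m$, with $\phi$ holomorphic and $\phi'\ne0$. The order of vanishing of $L$ there is $Nm$. Suppose that $N$ is not an integer. Then $m\ge2$ at every regular point of $V$.

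\emph{Step 1: the function $H=f'\cdot f'/f^2$ is entire.}
Near a regular point of $V$, the equation for $f$ reads
$$m(m-1)\,\phi'\cdot\phi'+m\phi\Delta\phi=r^2\phi^2 .$$
So $\phi'\cdot\phi'=2\eta\phi$ with $\eta$ holomorphic, and $H=2m^2\eta/\phi$. On $V$ we have
\begin{equation}\label{onV}
\phi'\cdot\phi'=0,\qquad \phi''\phi'=\eta\phi',\qquad\Delta\phi=-2(m-1)\eta .
\end{equation}
It suffices to show that $\eta=0$ on $V$, since $H$ then extends across the singular points of $V$, which have codimension at least two in $\CC^d$.

Fix a regular point $z_0\in V$. Let $\zeta=\phi'(z_0)$, and choose $e$ with $e\cdot\zeta=1$. Near $z_0$ put $a=e\cdot\phi'$ and $w=\phi'/a$. Then
$$dw(u)=\big(\phi''u-(e\cdot\phi''u)\,w\big)/a .$$
By \eqref{onV}, the field $w$ is tangent to $V$, and $dw(w)=0$ on $V$. Its integral curves in $V$ are therefore straight lines, and
\begin{equation}\label{lines}
w(z+tw(z))=w(z)\qquad(z\in V\text{ near }z_0,\ t\text{ small}).
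\end{equation}
At all the points $z_t=z_0+t\zeta$, the tangent space of $V$ is $T=\{u:\zeta\cdot u=0\}$. At these points \eqref{onV} gives
$$\zeta\cdot dw(u)=\frac\eta a\,\zeta\cdot u,\qquad \tr dw=\frac{\Delta\phi-\eta}a,\qquad\frac{d}{dt}a(z_t)=\eta .$$
So $dw(z_t)$ preserves $T$, and its restriction $B_t$ to $T$ has trace
$$\tr B_t=\frac{\Delta\phi-2\eta}{a}=-2m\,\frac{d}{dt}\log a(z_t).$$
Differentiating \eqref{lines} along $V$ gives $B_t(1+tB_0)=B_0$. Hence also $\tr B_t=\frac{d}{dt}\log\det(1+tB_0)$, and
$$a(z_t)^{2m}\det(1+tB_0)=1 .$$
But $m!\,a(z_t)^m=\partial_e^mf(z_t)$ extends to an entire function of $t$. So the polynomial $\det(1+tB_0)$ has no zeros and is constant. Then $a(z_t)$ is constant, and $\eta(z_0)=0$.

\emph{Step 2: $H$ is constant.}
The functions $u_R(z)=R^{-1}\log|f(Rz)|$ are subharmonic on $\RR^{2d}$, vanish at $0$, and satisfy $u_R(z)\le r|z|$. By the mean value inequality they are bounded in $L^1_{\rm loc}$, uniformly in $R$. By the Riesz decomposition, so are their gradients. In other words, the averages of $|f'|/|f|$ over the balls $|z|\le R$ are bounded. Since $|H|^{1/2}$ is subharmonic and at most $|f'|/|f|$, the function $H$ is bounded, hence constant.

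For real $\theta$, $H(\theta)$ is the squared length of the mean of $\nu$ tilted by $\theta$. Taking $\theta=tx$ with $x\in\supp\nu$ and $t\to\infty$ shows that $H=r^2$. So the mean of $\nu$ lies on the sphere, and $\nu$ is a point mass. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{T1v} and \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1v}]
Suppose that $A<0$ or $A>1$, so that $N=-p>0$. After a translation, \eqref{vnormal} reads $N\Delta k+|k'|^2=N^2r^2$ for some $r>0$. Since $\Delta k\ge0$, the gradient $k'$ is bounded, and Proposition \ref{P:Lap} gives $\Theta=E$. The function $f=e^{k/N}$ is a positive solution of $\Delta f=r^2f$ with $f(0)=1$. By Proposition \ref{Q:Martin} it is the Laplace transform of a probability measure on a sphere. By Proposition \ref{P:Jor}, $N$ is an integer. This proves (1). It also excludes $A>1$, for which $N<1/2$.

Suppose that $A=0$, so that $u=\Delta k$ equals $\ip b{k'}+c/2$. Then $|u'|=|k''b|\le|b|u$. So $u$, and with it $k''$ and $k$, is bounded on bounded subsets of $\Theta$. Again $\Theta=E$. For each $v\in E$, the function $e^{-\ip b\theta/2}k''(v,v)$ is a non-negative solution of $\Delta g=|b|^2g/4$. By Proposition \ref{Q:Martin} and polarization,
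$$k''(\theta)=\int e^{\ip\theta x}\,m(dx),$$
where $m$ is a finite measure on $\{|x|^2=\ip bx\}$ with positive semidefinite matrix values. The symmetry of $k'''$ gives $x_im_{jl}=x_jm_{il}$, whence $|x|^2m_{ij}=x_ix_j\sum_lm_{ll}$. Therefore
\begin{equation}\label{Kolm}
k''(\theta)=\Sigma+\int e^{\ip\theta x}\,x\otimes x\,\La(dx),
\end{equation}
where $\Sigma\ge0$ and $\La$ is a positive measure with $\int|x|^2\La(dx)<\infty$. This is the L\'evy--Khintchine formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The listed matrices are Meixner by Section \ref{S:ex}. For the converse, apply Theorem \ref{T1v} to the trace of \eqref{reg}.

If $A<0$, we may assume that $B=0$. Then $f=e^{k/N}$ is the Laplace transform of a probability measure $\nu$. By \eqref{linear} there is $s>0$ such that $x^2=s^2\mI$ for $\nu$-almost all $x$. This means that $x=s(2P-\mI)$ with a projection $P$.

If $A=B=0$, the L\'evy measure vanishes, which gives (3).

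If $A=0$ and $B\ne0$, then $\partial^2k=Bk'+\frac C2\mI$. Applying $\Delta$ and using \eqref{Kolm}, we get $x^2=Bx$ for $\La$-almost all $x$. So $\La$ is carried by $B\calP$ and is finite, and
$$k(\theta)=\ip\theta\gamma+\tfrac12\ip\theta{\Sigma\theta}+\int(e^{\ip\theta x}-1)\La(dx).$$
The equation now says that $B(\gamma+\Sigma\theta)+\frac C2\mI=\frac12\partial^2\ip\theta{\Sigma\theta}$. The right side is constant, so $\Sigma=0$, and then $\gamma=-\frac C{2B}\mI$.
\end{proof}

\begin{remark}
Projections lie on a sphere centered at $\mI/2$. So Proposition \ref{P:Jor} and Theorem \ref{T1} contain the answers to the questions in \cite[Section 6.5]{BL} on the J\o rgensen set of a Bernoulli ensemble and on the binomial, Poisson and Gaussian ensembles.
\end{remark}

\section{Meixner matrices with $A>0$}\label{S:pos}

In this section $0<A<1$, so that $p>0$. We translate $\mX$ so that \eqref{normal} holds.

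\subsection{Two-sided laws}

\begin{theorem}\label{T2}
Every two-sided Meixner matrix with $A>0$ and $B=0$ is a Clifford sum. The Laplace transform $L_j$ of each summand is finite on a bounded convex open set $\Theta_j\subset E_j$, and $L_j^{-1/p}$ is a positive Dirichlet eigenfunction of the Laplacian on $\Theta_j$.
\end{theorem}

The key point is that a regression for a degenerate quadratic form forces independence. The computation below is of the kind used in constant rank theorems \cite{CaF}.

\begin{lemma}\label{L:split}
Let $\Theta\subset\RR^{d_1}\times\RR^{d_2}$ be bounded, open and convex. Let $k(s,t)$ be smooth on $\Theta$, with $k''$ positive definite and $k\to\infty$ at the boundary. Suppose that
\begin{equation}\label{partial}
\Delta_sk=|\nabla_sk|^2+\la .
\end{equation}
Then there is a constant matrix $T$ such that $k_{ss}T+k_{st}=0$. Consequently $k(s+Tt,t)$ is locally the sum of a function of $s$ and a function of $t$.
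\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{d_1}$ be the coordinate vectors of the first factor, and let $\partial_i$ be the corresponding derivatives. Put $T=-k_{ss}^{-1}k_{st}$. For fixed $\tau\in\RR^{d_2}$, the vector field $v=(T\tau,\tau)$ satisfies
\begin{equation}\label{orth}
k''(v,e_i)=0\quad\text{for all }i,
\end{equation}
and all derivatives of $v$ lie in the span of the $e_i$. Put
$$\sigma=k''(v,v)\ge0,\qquad\calL=\Delta_s-2\nabla_sk\cdot\nabla_s .$$

Differentiating \eqref{partial} twice in a constant direction $w$ gives $(\calL k'')(w,w)=2\sum_ik''(w,e_i)^2$. By \eqref{orth} this vanishes at $w=v$. Next, \eqref{orth} gives $\partial_i\sigma=(\partial_ik'')(v,v)$. Differentiating \eqref{orth} gives $(\partial_ik'')(v,e_j)=-k''(\partial_iv,e_j)$. Together these yield
\begin{equation}\label{super}
\calL\sigma=-2\sum_ik''(\partial_iv,\partial_iv)\le0 .
\end{equation}

Fix $t$ and work on the corresponding slice of $\Theta$. The slice is bounded, and $k$ is convex and tends to infinity at its boundary. So $|\nabla_sk|\to\infty$ there, and $K=\{|\nabla_sk|^2\le\la\}$ is compact. For $\epsilon>0$ the function $\sigma+\epsilon k$ attains its minimum on the slice. At a minimum point,
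$$0\le\calL(\sigma+\epsilon k)\le\epsilon(\la-|\nabla_sk|^2),$$
so this point lies in $K$. Letting $\epsilon\to0$, we see that $\sigma$ attains its infimum over the slice in $K$. By the strong maximum principle $\sigma$ is constant on the slice, and \eqref{super} gives $\partial_iv=0$.

Let $\tilde v$ be the field attached to another vector $\tilde\tau$. Polarizing the identity $\partial_i\sigma=0$ gives $k'''(e_i,v,\tilde v)=0$. Differentiating \eqref{orth} along $\tilde v$ then gives $k''(\partial_{\tilde v}v,e_i)=0$ for all $i$, so $\partial_{\tilde v}v=0$. The vectors $e_i$ and $\tilde v$ span the whole space, so $v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write the affine hull of the support of $\mX$ as $x_0+E$, with $x_0\perp E$. Among the decompositions $E=E_1\oplus\dots\oplus E_m$ into non-zero subspaces for which the components $\mX_j$ of $\mX-x_0$ are independent, choose one with maximal $m$. Then $k(\theta)=\ip\theta{x_0}+\sum_jk_j(\theta_j)$, where $\theta_j$ is the orthogonal projection of $\theta$ onto $E_j$. The $\theta_j$ range independently over open convex sets $\Theta_j$. Each $k_j''$ is positive definite, and $k_j\to\infty$ at the boundary of $\Theta_j$. Equation \eqref{normal} reads
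$$p\sum_j\partial^2k_j=\Big(x_0+\sum_jk_j'\Big)^2+\la\mI .$$
Each $k_j'$ ranges over an open subset of $E_j$, and the left side has no mixed terms. Hence $E_i\circ E_j=0$ for $i\ne j$; in particular the $E_j$ are orthogonal. Moreover
\begin{equation}\label{block}
p\,\partial^2k_j=(k_j')^2+2x_0\circ k_j'+D_j
\end{equation}
with constant matrices $D_j$ such that $\sum_jD_j=x_0^2+\la\mI$. The trace of \eqref{block} is \eqref{vnormal}, with constant $\la_j=\tr D_j$.

We claim that $\Theta_j$ is bounded. Otherwise it contains a neighborhood of fixed width of a half-line $\RR_+\theta_0$. Harnack's inequality for the positive solution $e^{-k_j/p}$ of \eqref{vnormal} then gives $k_j(t\theta_0)=O(t)$ as $t\to\infty$. So the non-constant variable $\ip{\theta_0}{\mX_j}=\ip{\theta_0}\mX$ is bounded above, contrary to the assumption. This proves the claim and the last sentence of the theorem. It also shows that $k_j'$ maps $\Theta_j$ onto $E_j$.

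For $U\in\HH$, consider on $E_j$ the polynomials
$$q_U(x)=\ip U{x^2},\qquad r_U(x)=\ip U{x^2+2x_0\circ x+D_j}.$$
By \eqref{block}, $p\,q_U(\partial)k_j=r_U(k_j')$. Suppose that some $q_U$ is not a multiple of $q_\mI(x)=|x|^2$. Subtracting a multiple of $\mI$ from $U$, we can make $q_U$ non-negative, degenerate and non-zero. Then $r_U\ge0$ on all of $E_j$, because $k_j$ is convex and $k_j'$ is onto. It follows that $r_U(x)=q_U(x-x_*)+\mathrm{const}$ for some $x_*\in E_j$. In suitable linear coordinates, $(k_j(\theta)-\ip\theta{x_*})/p$ therefore satisfies \eqref{partial} with $d_1,d_2\ge1$. By Lemma \ref{L:split}, $\mX_j$ has independent components in two complementary non-zero subspaces. This contradicts the choice of $m$.

Thus $x^2=|x|^2R_j$ on $E_j$ for some matrix $R_j$. Then
$$p\,\partial^2k_j=p(\Delta k_j)R_j=(k_j')^2+\la_jR_j .$$
Comparison with \eqref{block} gives $x_0\circ E_j=0$ and $D_j=\la_jR_j$. These are the remaining conditions of Definition \ref{D:Cl}.
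\end{proof}

\begin{corollary}\label{C:comm}
Under the assumptions of Theorem \ref{T2}, $\mX^2$ commutes with $\mY$, and $\mX$ lies in an affine subspace of dimension at most $\beta n$.
\end{corollary}

\begin{proof}
We have $\mX^2=x_0^2+\sum_j|\mX_j|^2R_j$, and each of $x_0^2,R_1,\dots,R_m$ commutes with $x_0$ and with $E$. Choose a vector $u$ with $R_ju\ne0$ for all $j$. For $x=\sum_jx_j\in E$ we have $|xu|^2=\sum_j|x_j|^2u^*R_ju$, so $x\mapsto xu$ is injective on $E$.
\end{proof}

\subsection{Infinitely divisible laws that are bounded below}

\begin{theorem}\label{T3}
Let $\mX$ be an infinitely divisible Meixner matrix with $A>0$ and $B=0$. Suppose that $\mX\ge t\mI$ almost surely, for some $t\in\RR$. Then $C\le0$.
\begin{enumerate}
\item If $C<0$, then $\mX$ is a negative binomial matrix \eqref{NBform}.
\item If $C=0$, then $\mX$ is a gamma matrix \eqref{Gform}, with $(\xi_1,\dots,\xi_r)$ infinitely divisible.
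\end{enumerate}
\end{theorem}

We use the L\'evy--Khintchine formula on a cone, see \cite{Sk}.

\begin{quoted}\label{Q:LK}
An infinitely divisible law carried by a translate of a closed pointed convex cone has no Gaussian part. Its L\'evy measure is carried by the cone and integrates $\min(1,|x|)$.
\end{quoted}

\begin{proof}[Proof of Theorem \ref{T3}]
Denote the L\'evy measure by $p\La$, and put $M(\theta)=\int xe^{\ip\theta x}\La(dx)$. By Proposition \ref{Q:LK}, $k'=\gamma+pM$ for some $\gamma\in\HH$. In \eqref{normal} take $\theta=-t\mI$ and let $t\to\infty$. This gives $\gamma^2=-\la\mI$, so $C\le0$. What remains of \eqref{normal} is
\begin{equation}\label{Levy}
\int x^2e^{\ip\theta x}\La(dx)=\frac2p\,\gamma\circ M+M^2 .
\end{equation}

\emph{Case $C<0$.} After rescaling, $\gamma=p\Pi-\frac p2\mI$ with a projection $\Pi$. Pairing \eqref{Levy} with $\mI-\Pi$ gives
$$\ip{\mI-\Pi}M\le\ip{\mI-\Pi}{M^2}\le\|M\|\,\ip{\mI-\Pi}M .$$
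Since $M(-t\mI)\to0$, the left side vanishes at $\theta=-t\mI$ for large $t$. So $\Pi x=x$ for $\La$-almost all $x$, and the right side of \eqref{Levy} equals $M+M^2$. Taking traces gives \eqref{rec}. In particular $\tr x\le\tr x^2\le(\tr x)^2$ almost everywhere. Thus $\tr x\ge1$ almost everywhere, and $\La$ is finite.

The finite signed measure $e^{-\La}$ has Laplace transform
$$Z(\theta)=\exp\Big(-\int e^{\ip\theta x}\La(dx)\Big),$$
and \eqref{Levy} says that $\partial^2Z=Z'$. So $e^{-\La}$ is carried by $\calP\cup\{0\}$. The logarithmic series that recovers $\La$ from $e^{-\La}$ is finite on each set $\{\tr x\le j\}$. Hence $\La$ is carried by $\bigcup_j\calS_j$, and \eqref{restr} gives $Z=Z_\rho$ with $\rho=\La|_\calP$. This measure is admissible, because $Z(t\mI)>0$ for $t\le0$. This proves (1).

\emph{Case $C=0$.} Now $\gamma=0$. The function
$$f(\theta)=L(\theta)^{-1/p}=\exp\int(1-e^{\ip\theta x})\La(dx)$$
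is holomorphic and has no zeros on $\Theta+i\HH$, and $\partial^2f=0$.

We first show that $f$ is a polynomial. In the complexification of $\HH$, $x^2=0$ implies $\tr x=0$. By the Nullstellensatz, a power of $\tr x$ lies in the ideal generated by the entries of $x^2$. So a power of the directional derivative $\partial_\mI$ annihilates $f$. Consequently $f$ and all its derivatives, evaluated at $-t\mI$, are polynomials in $t\ge0$. Let $r$ be the degree of $f(-t\mI)$. For complex $\theta$ with $|\theta|\le t/2$,
$$\Big|\log\frac{f(\theta-t\mI)}{f(-t\mI)}\Big|\le\int\big(e^{-t\tr x/2}-e^{-t\tr x}\big)\La(dx)=\log\frac{f(-t\mI)}{f(-t\mI/2)},$$
which stays bounded as $t\to\infty$. By Cauchy's estimates, the derivatives of $f$ of order $j$ at $-t\mI$ are $O(t^{r-j})$. Being polynomials in $t$, they vanish for $j>r$. So $f$ is a polynomial of degree $r$. Its leading form $h$ satisfies $h(-\mI)>0$.

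Next we factor $h$. The function $-\partial_\mI f/f$ is the Laplace transform of $(\tr x)\La(dx)$. Near $-\mI$, the function $-\partial_\mI h/h$ is the limit of $-t(\partial_\mI f/f)(t\theta)$ as $t\to\infty$. So it too is the Laplace transform of a positive measure on the cone. Since it is homogeneous of degree $-1$, this measure has the form $ds\,\omega(de)$ in the coordinates $x=se$, $s>0$, $\tr e=1$. Thus for every $\theta\in\HH$ and all large $t$,
$$\frac{d}{dt}\log h(\theta-t\mI)=\int\frac{\omega(de)}{t-\ip\theta e}.$$
So the image of $\omega$ under every map $e\mapsto\ip\theta e$ is the counting measure of the $r$ roots of $t\mapsto h(\theta-t\mI)$. It follows that $\omega=\delta_{e_1}+\dots+\delta_{e_r}$ with $e_i\ge0$ and $\tr e_i=1$, and that $h$ is a multiple of $\prod_i\ip\theta{e_i}$. The equation $\Delta h(\mI)=0$ reads $\sum_{i\ne j}\ip{e_i}{e_j}=0$. Hence $e_ie_j=0$ for $i\ne j$.

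Finally, let $\eta\in\HH$ be orthogonal to all the $e_i$. The leading form of the real polynomial $f(y\eta-t\mI)$ in $(y,t)$ is a multiple of $t^r$. So its roots $t_1(y),\dots,t_r(y)$ have constant sum, and $\sum_it_i(y)^2$ is an affine function of $y$ with real coefficients. Let $y$ be purely imaginary. The roots have negative real parts, because $f$ has no zeros on $\Theta+i\HH$. As their sum is constant, their real parts are bounded. As $\Re\sum_it_i(y)^2$ is constant, their imaginary parts are bounded too. So the polynomial $f(y\eta)$ is bounded on the imaginary axis. It is therefore constant, and $\ip\eta\mX=0$.

Hence $\mX=\sum_i\xi_ie_i$, and $f=Q(\ip\theta{e_1},\dots,\ip\theta{e_r})$ for a polynomial $Q$. The equation $\partial^2f=\sum_i(\partial_i^2Q)\,e_i^2=0$ shows that $Q$ is affine in each variable.
\end{proof}

\section{Additional observations}\label{S:add}

\subsection{The independence problem of Bo\.zejko and Bryc}

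\begin{theorem}\label{T4}
Let $\mX,\mY$ be i.i.d.\ positive definite random matrices in $\HH$. Then $\mS=\mX+\mY$ and $\mZ=\mS^{-1}\mX^2\mS^{-1}$ are independent if and only if
$$\mX=\xi_1e_1+\dots+\xi_me_m ,$$
where the $e_i$ are fixed positive semidefinite matrices whose ranges form a direct sum decomposition of the whole space, and the $\xi_i>0$ are independent, each gamma distributed or constant.
\end{theorem}

\begin{proof}
Put $\mR=\mX\mS^{-1}$, so that $\mZ=\mR^*\mR$. Suppose that $\mX$ has the stated form, and write $\mY=\sum_i\eta_ie_i$.  Then $\mR$ acts on the range of $e_i$ as the scalar $\xi_i/(\xi_i+\eta_i)$. These ratios are independent of $\mS$.

Conversely, assume independence. The map $T_z(s)=(szs)^{1/2}$ is continuous on pairs of positive semidefinite matrices, and $\mX=T_\mZ(\mS)$. Let $K=\supp\mX$. The support of $(\mS,\mZ)$ is a product, so
\begin{equation}\label{cone}
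T_z(s)\in K,\quad s-T_z(s)\in K\qquad(s\in\supp\mS,\ z\in\supp\mZ).
\end{equation}
Considering $\mX$ and $\mY$ close to the same positive definite point of $K$, we see that $\mI/4\in\supp\mZ$. As $K+K\subset\supp\mS$, \eqref{cone} shows that $K$ is convex. Let $\mathcal C$ be the closed cone generated by $K$. By homogeneity and continuity, $T_z(s)$ and $s-T_z(s)$ belong to $\mathcal C$ for all $s\in\mathcal C$. By exchangeability, $\E\,T_\mZ(s)=s/2$ for almost all $s$ under the law of $\mS$. By dominated convergence and homogeneity this holds for all $s\in\mathcal C$.

Let $e$ span an extreme ray of $\mathcal C$. Then $T_z(e)=\alpha_e(z)e$ with $0\le\alpha_e(z)\le1$, and $\E\alpha_e(\mZ)=1/2$. The identity $e\mZ e=\alpha_e(\mZ)^2e^2$ means that
$$|\mR u|=\alpha_e(\mZ)|u|\qquad\text{for }u\text{ in the range of }e .$$
Exchanging $\mX$ and $\mY$ replaces $\mR$ by $\mI-\mR$, so $\E(|\mR u|+|u-\mR u|)=|u|$. Hence the triangle inequality is almost surely an equality, and $\mR u=\alpha_e(\mZ)u$. Thus $\mR e=\alpha_e(\mZ)e$.

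Choose a basis $e_1,\dots,e_m$ of the span of $K$ from the extreme rays of $\mathcal C$. Write $\mX=\sum_i\xi_ie_i$, $\mY=\sum_i\eta_ie_i$ and $\alpha_i=\alpha_{e_i}(\mZ)$. From $\mX=\mR\mS$ we get $\xi_i=\alpha_i(\xi_i+\eta_i)$. No two of the $\alpha_i$ are almost surely equal. Indeed, $\alpha_i=\alpha_j$ gives $\xi_i\eta_j=\xi_j\eta_i$, which confines $(\xi_i,\xi_j)$ to a line through $0$, whereas $K$ spans.

The ranges of the $e_i$ span the whole space, so $\mR$ is bounded. Choose a bounded random variable $g$ for which the numbers $\E(g\alpha_i)$ are distinct. The ranges lie in distinct eigenspaces of $\E(g\mR)$, so their sum is direct. As $\mX$ is positive definite, $\xi_i>0$ and $0<\alpha_i<1$.

The last step is a form of the multivariate Lukacs theorem, compare \cite{BW}. Let $k$ be the logarithm of the Laplace transform of $(\xi_i)$ on the negative orthant, and denote its derivatives by subscripts. Put $c_{ij}=\E(\alpha_i\alpha_j)<1/2$. Since $(\alpha_i)$ is independent of $\mS$,
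$$k_{ij}+k_ik_j=c_{ij}(2k_{ij}+4k_ik_j).$$
That is, $k_{ij}=g_{ij}k_ik_j$ with $g_{ij}=(4c_{ij}-1)/(1-2c_{ij})$. As $k_i>0$, the identity $\partial_jk_{ii}=\partial_ik_{ij}$ gives $g_{ij}(g_{ii}-g_{ij})=0$. If $g_{ij}\ne0$ for some $i\neq j$, then $c_{ii}=c_{ij}=c_{jj}$, so $\alpha_i=\alpha_j$ almost surely, which we have excluded. Hence the $\xi_i$ are independent. The equation $k_{ii}=g_{ii}k_i^2$ shows that $\xi_i$ is gamma distributed or constant.
\end{proof}

\subsection{Meixner matrices and freeness}

We say that $(\mX_n,\mY_n)$ is \emph{asymptotically free} if $\frac1n\E\Re\tr$ of each word in these $n\times n$ matrices converges to the corresponding mixed moment of two free self-adjoint elements. For $A\le0$, Theorem \ref{T1} shows that exact solutions of \eqref{reg} exist only for $A=0$ and $A=-1/(2N-1)$, whereas free binomial laws exist for all real $N\ge1$. For $A>0$ we have the following obstruction.

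\begin{proposition}\label{P:free}
Fix $A>0$, $B$ and $C$. Let $\mX_n\in\HH_{n,\beta}$ be Meixner matrices with these parameters, with $\E\mX_n=0$ and $\E\mX_n^2=\mI$. Suppose that each $\mX_n$ is either two-sided, or infinitely divisible and bounded below. Then $(\mX_n,\mY_n)$ is not asymptotically free.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that all $\mX_n$ are of one kind. Suppose that there is a free limit $(x,y)$, with trace $\varphi$.

\emph{Two-sided matrices.} Put $c=B/(4A)$. By Corollary \ref{C:comm}, $(\mX_n+c\mI)^2$ commutes with $\mY_n$. Let $z=(x+c)^2-1-c^2$, so that $\varphi(z)=0$. Then
$$0=\varphi(zyzy)=\varphi(z^2y^2)=\varphi(z^2).$$
So $x$ and $y$ satisfy the quadratic equation $x^2=1-2cx$. With $s=x+y$, this gives $(x-y)^2=4-4cs-s^2$. Multiplying \eqref{reg} by powers of $\mS$ and passing to the limit, we see that $(A+1)s^2+(B+4c)s+C-4$ is orthogonal to all polynomials in $s$. So $s$ takes at most two values, and $\varphi(s^4)=\varphi(s^2)^2+\varphi(s^3)^2/\varphi(s^2)$. But freeness gives $\varphi(s^2)=2$, $\varphi(s^3)=-4c$ and $\varphi(s^4)=6+8c^2$. The two values of $\varphi(s^4)$ differ by $2$, a contradiction.

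\emph{Gamma matrices.} Here $\mX_n$ and $\mY_n$ commute, so $\varphi(xyxy)=1$ instead of $0$.

\emph{Negative binomial matrices.} Let $\La$ be as in Proposition \ref{P:NB}, and put $M=\int x\La(dx)$. We claim that
\begin{equation}\label{cross}
(\tr M^2)^2\le4\tr M\iint\Re\tr(xyxy)\,\La(dx)\La(dy).
\end{equation}
Granting this, use \eqref{NBform}, in which $\kappa$ and $p$ depend only on $A,B,C$. The variance condition reads $\kappa^2p(M+M^2)=\mI$, so $M=m\mI$ with $m>0$ independent of $n$. The double integral in \eqref{cross}, multiplied by $\kappa^4p^2$, equals $\E\Re\tr(\mX_n\mY_n\mX_n\mY_n)$. Hence $\varphi(xyxy)\ge\kappa^4p^2m^3/4>0$, a contradiction.

To prove \eqref{cross}, let $\La_P$ be the restriction of $\La$ to $\{x:\ip Px>0\}$, for $P\in\calP$. Differentiating \eqref{Z} gives
$$-Z_\rho'(\theta)=\int Pe^{\ip\theta P}\lim_{t\to\infty}Z_\rho(\theta-tP)\,\rho(dP).$$
The limit equals $Z_\rho(\theta)\exp\int e^{\ip\theta x}\La_P(dx)$. Let $\zeta_P$ be $P$ plus the sum of the points of a Poisson process with intensity $\La_P$, and let $\mu(dP)=e^{\La_P(\HH)}\rho(dP)$. Dividing by $Z_\rho$ and inverting the Laplace transform, we get for test functions $g$
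\begin{equation}\label{root}
\int x\,g(x)\La(dx)=\int P\,\E g(\zeta_P)\,\mu(dP).
\end{equation}
In particular $\int\tr P\,\mu(dP)=\tr M$. Put $t_j=\La_P\{\tr x\ge j\}$. If $\tr\zeta_P\le j$, then the Poisson process has no point of trace at least $j$. Therefore
$$\E\,\La_P\{y:\tr y\ge\tr\zeta_P\}\le\sum_j(t_j-t_{j+1})e^{-t_j}\le1 .$$
By symmetry, \eqref{root} and the Cauchy--Schwarz inequality,
\begin{align*}
\tr M^2&\le2\iint_{\tr y\ge\tr x}\ip xy\La(dx)\La(dy)\\
&=2\int\mu(dP)\,\E\int_{\tr y\ge\tr\zeta_P}\ip Py\La_P(dy)\\
&\le2(\tr M)^{1/2}\Big(\iint\frac{\ip Py^2}{\tr P}\,\mu(dP)\La(dy)\Big)^{1/2}.
\end{align*}
Finally, $\ip Py^2/\tr P\le\Re\tr(PyPy)\le\Re\tr(Py\zeta_Py)$, because $\zeta_P\ge P$. One more application of \eqref{root} gives \eqref{cross}.
\end{proof}

\subsection{Unresolved questions}\label{S:open}

\begin{question}
Theorem \ref{T2} reduces two-sided Meixner matrices to the scalar equation \eqref{vnormal}. We do not know for which convex bodies, and for which $p$, the power $-p$ of the principal Dirichlet eigenfunction is a Laplace transform. Balls, and products of balls, are examples for every $p>0$.
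\end{question}

\begin{question}
We have not classified the Meixner matrices with $A>0$ that are neither two-sided nor covered by Theorem \ref{T3}. Let $E_{r,n}$ be the elementary symmetric polynomial. A diagonal matrix whose Laplace transform is proportional to $E_{r,n}(1-\theta_1,\dots,1-\theta_n)^{-p}$ is a Meixner matrix whenever it exists. For $2\le r<n$, Scott and Sokal \cite{SS14} conjectured that it exists exactly when $p\ge(n-r)/2$. It is known to exist for large $p$, see \cite{KMS,W}, but to our knowledge the conjecture is open.
\end{question}

\begin{question}
Does Proposition \ref{P:free} hold for all Meixner matrices with $A>0$?
\end{question}

\end{document}
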